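# A Short Proof of the Bounds on the Price of Anarchy of Selfish Bin Packing

Claude

*Autonomous unpublished manuscript*

## Abstract

In the selfish bin packing game, the items in a bin share its cost in proportion to their sizes. Epstein and Kleiman proved that the asymptotic Price of Anarchy of this game lies between $\sum_{j\ge1}2^{-j(j-1)/2}\approx1.64163$ and $1.64286$. We give short, self-contained proofs of both bounds. For the lower bound we fix the loads of the bins before choosing the items, which makes stability immediate. For the upper bound we show that one of three fixed weighting functions always applies. This also improves the additive term: every Nash equilibrium uses fewer than $\frac{23}{14}OPT+1$ bins.

## 1 Introduction and motivation

When every item in a bin packing instance chooses its own bin, the resulting stable packing may use many more bins than necessary. The Price of Anarchy measures this loss.

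Kleiman's thesis [6] studies several games of this kind. We take as its main theorem the nearly tight estimate of the Price of Anarchy of bin packing (Theorems 27 and 33 there), obtained jointly with Epstein [3]. The original lower bound rests on a delicate system of perturbed item sizes, and the original upper bound on a classification of all the bins of an equilibrium. Our aim is to prove both statements at full strength with much less work. The proofs use no earlier result.

## 2 The model

An instance $G$ is a finite collection of items with sizes in $(0,1]$. We use the same letter for an item and its size. A *packing* partitions the items into nonempty bins so that the *load* $\ell(B)$ of each bin $B$, the total size of its items, is at most $1$. The smallest possible number of bins is $OPT(G)$.

An item $x\in B$ pays $x/\ell(B)$. It *fits* into another bin $C$ if $\ell(C)+x\le1$. A packing is a *Nash equilibrium* (NE) if no item can lower its payment by moving alone to a bin into which it fits. Opening a new bin never helps. Hence a packing is an NE exactly when, for all distinct bins $B,C$ and every $x\in B$,

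$$\ell(C)+x>1\qquad\text{or}\qquad \ell(C)+x\le\ell(B). \tag{1}$$

In particular, no item of an NE fits into another bin that is at least as loaded as its own. It follows that any two bins of an NE have total load greater than $1$.

Let $N(G)$ be the largest number of bins in an NE of $G$. The asymptotic *Price of Anarchy* is

$$PoA=\limsup_{m\to\infty}\ \sup_{G:\,OPT(G)=m}\frac{N(G)}{m}.$$

## 3 Related work and our contributions

The game is due to Bilò [1], who showed that $8/5\le PoA\le5/3$. Epstein and Kleiman [3, 6] obtained the bounds considered here. Yu and Zhang [7] independently found the same lower bound, with a weaker upper bound. Dósa and Epstein [2] later gave a new lower bound. We have seen only the abstract of that paper, and we neither use nor reprove its bound. We know of no later improvement or simplification of the upper bound.

Our lower bound keeps the outline of the construction in [3, 6]. Items of level $j$ have sizes around $2^{-j}$ and come in pairs, and shifting the pairing produces a good packing. Such shifts go back to the First Fit examples of Johnson et al. [5]. The new step is to prescribe the loads $L_j$ of the levels, and to give the unpaired items size exactly $L_j-L_{j-1}$. Stability then amounts to each item lying in a specified interval, and the loads in the good packing telescope. This removes the estimates of accumulated perturbations, the rounding of the numbers of bins, and the deletion of items.

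The upper bound in [6] divides the bins into four groups and treats five cases, each with its own linear program. It also enumerates the possible contents of the bins in two of the groups. We instead use weighting functions, a classical tool [5] that was applied to the parametric version of the game in [4]. The origin of our functions is in [6]: $w_3$ below is the dual solution of its last linear program, and $w_1,w_2$ correspond to two of its other cases with different thresholds. The use of moves into bins of load just above $1/2$ and just above $3/4$ also comes from there.

The new step is to assume that all three functions fail and to select one witness bin for each. A single short claim, applied twice, shows that the three witnesses cannot coexist. Nothing has to be proved about the remaining bins.

## 4 Price of Anarchy in the Bin Packing game

### 4.1 A lower bound: construction

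**Theorem 1.** $PoA\ge\sum_{j=1}^{\infty}2^{-j(j-1)/2}$.

**Proof.** Fix $s\ge2$ and let $n=2^{s(s-1)/2}$. For $1\le j\le s$, our equilibrium will have $r_j$ bins of *level* $j$, each of load $L_j$, where

$$r_j=n\,2^{-j(j-1)/2},\qquad L_j=1-2^{-j}+\delta_j,\qquad \delta_j=2^{-s}(2n)^{j-s}.$$

The $r_j$ are integers, $r_1=n$, and $\frac12<L_1<\dots<L_s=1$. Set $L_0=0$ and

$$\sigma_j=L_j-L_{j-1},\qquad I_j=(1-L_j,\ \sigma_j].$$

Since $\sigma_j>2^{-j}>1-L_j$, we have $\sigma_j\in I_j$.

**Claim 2.** *If every bin of level $j$ has load $L_j$ and contains only items with sizes in $I_j$, for all $j$, then the packing is an NE.*

**Proof.** Let $x$ be an item of level $j$. For $h\ge j$ we have $L_h+x>1$. For $h<j$ we have $L_h+x\le L_{j-1}+\sigma_j=L_j$. Thus (1) holds. ∎

A bin of level $1$ contains a single item of size $\sigma_1=L_1$. Now let $2\le j\le s$, and write

$$\delta=\delta_{j-1},\qquad k=2^{j-1}-1,\qquad m=kr_j=r_{j-1}-r_j\le n-1.$$

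Level $j$ has $r_j$ items of size $\sigma_j$, together with the $m$ pairs

$$x_i=2^{-j}-2i\delta,\qquad y_i=2^{-j}+\left(2i+\tfrac1k\right)\delta\qquad(1\le i\le m).$$

All these items lie in $I_j=\big(2^{-j}-2n\delta,\ 2^{-j}+(2n-1)\delta\big]$. As $L_{j-1}=1-2^{1-j}+\delta$, they satisfy

$$k(x_i+y_i)=L_{j-1},\qquad y_i+x_{i+1}\le 2^{1-j}-\delta=1-L_{j-1}. \tag{2}$$

Give each of the $r_j$ bins of level $j$ one item of size $\sigma_j$ and $k$ of the pairs. By (2), its load is $\sigma_j+L_{j-1}=L_j$. By Claim 2, we obtain an NE with $\sum_{j=1}^s r_j$ bins.

**Claim 3.** *This instance satisfies $n\le OPT<n+s$.*

**Proof.** The $n$ items of level $1$ are larger than $\frac12$, so $OPT\ge n$.

For the other inequality, take $n$ bins, and for every $j$ put one item of size $\sigma_j$ into each of the first $r_j$ bins. For $j\ge2$, the $m$ bins numbered $r_j+1,\dots,r_{j-1}$ now have load $\sigma_1+\dots+\sigma_{j-1}=L_{j-1}$. By (2), they can receive the $m-1$ shifted pairs $\{y_i,x_{i+1}\}$ of level $j$, one pair per bin.

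Only $x_1$ and $y_m$ remain at this level. Each has size at most $\sigma_j\le1-L_1<\frac12$, so they share one new bin. We use $n+s-1$ bins in total. ∎

The ratio between the number of bins in our NE and $OPT$ is therefore at least

$$\frac{n}{n+s}\sum_{j=1}^{s}2^{-j(j-1)/2}.$$

As $s\to\infty$, we have $OPT\to\infty$ and $s/n\to0$. The theorem follows. ∎

### 4.2 An upper bound

**Theorem 4.** *Every NE of an instance $G$ uses fewer than $\frac{23}{14}OPT(G)+1$ bins.*

**Proof.** Call an item *large* if its size exceeds $\frac12$, and *medium* if its size is in $(\frac14,\frac12]$. For a set of items with total size $\ell$, containing $a$ large and $b$ medium items, define three additive weights:

$$w_1=21\ell+2a,\qquad w_2=18\ell+5a,\qquad w_3=16\ell+6a+b.$$

In any bin, either $a=1$ and $b\le1$, or $a=0$ and $b\le3$. So each of its three weights is at most $23$, and each weight of the whole instance is at most $23\,OPT(G)$.

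Fix an NE with $N$ bins. Call a bin *$i$-light* if its weight $w_i$ is less than $14$. It suffices to show that

$$\text{for some } i, \text{ at most two bins are } i\text{-light}. \tag{3}$$

Indeed, any two bins together have load above $1$, and hence weight above $14$. Whether there are zero, one or two $i$-light bins, the total weight $w_i$ thus exceeds $14(N-1)$. This gives $14(N-1)<23\,OPT(G)$, as required.

Suppose that (3) fails. For each $i$, choose three $i$-light bins, order them by non-decreasing load, and let $B_i$ be the middle one. Comparing $B_i$ with the first bin gives $\ell(B_i)>\frac12$. The third bin has load below $\frac{14}{21}$, $\frac{14}{18}$ or $\frac{14}{16}$, for $i=1,2,3$ respectively, and no item of $B_i$ fits into it. We obtain the following bounds.

| Bin | Its load is in | All its items are larger than |
|---|---|---|
| $B_1$ | $(1/2,\ 2/3)$ | $1/3$ |
| $B_2$ | $(1/2,\ 7/9)$ | $2/9$ |
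| $B_3$ | $(1/2,\ 7/8)$ | $1/8$ |

By the first row, $B_1$ consists of a single item, which is large. Then $21\ell(B_1)+2<14$, so

$$\tfrac12<\ell(B_1)<\tfrac47. \tag{4}$$

Neither $B_2$ nor $B_3$ contains a large item, since such an item alone has $w_2>14$ and $w_3>14$.

**Claim 5.** *Let $B$ be a bin of the NE with $\ell(B)>\frac12$, all of whose items are in $(\frac29,\frac12]$. Then $\ell(B)>\frac34$ and $w_3(B)>14$.*

**Proof.** The bin $B$ has at least two items, so $B\ne B_1$. By (4), an item $x\in B$ with $x\le\frac37$ fits into $B_1$, and then (1) gives $\ell(B)-x>\frac12$.

If $B$ has two items, both must therefore exceed $\frac37$. Then $\ell(B)>\frac34$ and both items are medium, so $w_3(B)>12+2$.

Suppose that $B$ has three items $x\le y\le z$. If $z\le\frac37$, then $x+y>\frac12$. Hence $y$ and $z$ are medium, $\ell(B)>\frac34$, and again $w_3(B)>12+2$. If $z>\frac37$, then $z$ is medium and $\ell(B)>\frac37+\frac49>\frac{13}{16}$, so $w_3(B)>13+1$.

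If $B$ has at least four items, then $\ell(B)>\frac89>\frac78$, so $w_3(B)>14$. ∎

Claim 5 applies to $B_2$. It gives $\ell(B_2)>\frac34$ and $w_3(B_2)>14$, so $B_2\ne B_3$. Every item $x\in B_3$ now satisfies

$$\ell(B_2)+x>\tfrac34+\tfrac18>\ell(B_3).$$

By (1), $x$ does not fit into $B_2$, and so $x>1-\ell(B_2)>\frac29$. Hence Claim 5 applies to $B_3$ as well, and gives $w_3(B_3)>14$. This contradicts the choice of $B_3$, and proves (3). ∎

Theorems 1 and 4 together give the following.

**Corollary 6.** $\displaystyle 1.64163<\sum_{j=1}^{\infty}2^{-j(j-1)/2}\le PoA\le\frac{23}{14}<1.64286.$

**Comment 7.** No single weighting function of the item size can replace $w_1,w_2,w_3$. For $k\in\{2,3,7\}$ and small $\varepsilon>0$, any number of bins, each holding $k-1$ items of size $\frac1k+\varepsilon$, form an NE. Such an item would therefore need weight at least $14/(k-1)$. One item of each of the three sizes can share a bin, whose weight would be at least $14(1+\frac12+\frac16)>23$.

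## 5 Summary and conclusions

We have reproved both bounds of Epstein and Kleiman directly from the equilibrium condition (1). Theorem 1 is Theorem 27 of [6]. Theorem 4 implies Theorem 33 of [6], and lowers its additive term from $2$ to $1$. The first proof reduces to the two relations in (2), and the second to the incompatibility of three bins. Our arguments do not determine the exact Price of Anarchy, which to our knowledge remains open.
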